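\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}{Corollary}[thm]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Sharp $\ell^p$ improving inequalities for discrete simplex averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study averages over the copies in $\Z^d$ of a dilated simplex with $n$ vertices, when $d$ is large in terms of $n$. For triangles we determine, up to its boundary, the full range of exponents in which the scale-invariant $\ell^p$ improving inequality holds. For every $n \geq 3$ we show that the critical exponent is $1+2(n-1)/d$. The proof applies the circle method to each edge of the simplex at a separate level, in the whole lattice and relative to a sphere. Edges beyond the reach of the circle method are treated by counting incidences.
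\end{abstract}

\maketitle

\section{Introduction}
Averaging over a sphere improves integrability. In $\R^d$, the mean over the unit sphere maps $L^p$ to $L^{p'}$ for $(d+1)/d \leq p \leq 2$, by work of Littman \cite{Lit} and Strichartz \cite{Str}. Its counterpart on the lattice, studied by Magyar, Stein and Wainger \cite{MSW}, is
\[ A_\lam f(x) = \frac{1}{r_d(\lam)} \sum_{y \in \Z^d,\ |y|^2=\lam} f(x-y), \]
where $r_d(\lam)$ is the number of terms. This operator is trivially bounded from $\ell^p$ to $\ell^{p'}$ for $p \leq 2$. The real question is whether its norm decays like $\lam^{\frac d2(1-2/p)}$, the rate suggested by scaling. Hughes \cite{Hug} and Kesler and Lacey \cite{KL} proved this for $d \geq 5$ and $(d+1)/(d-1)<p\leq 2$. The sharp range, which ends at $p=(d+2)/d$, was found recently by Han and Yang \cite{HY}.

A sphere records a single distance. Prescribing all distances among $n$ points leads to multilinear averages over simplices; for the Euclidean theory see \cite{IPS}. Discrete versions were introduced by Anderson, Kumchev and Palsson \cite{AKP} and by Cook, Lyall and Magyar \cite{CLM}, who studied the maximal functions. Palsson and Smucker \cite{PS} then obtained $\ell^p$ improving estimates for forms attached to distance graphs, including simplices, building on the linear theory. As far as we know, the range of scale-invariant estimates has not been determined for any simplex with $n \geq 3$ vertices. The difficulty is that the edges form cycles. Discarding one edge in order to apply a linear estimate costs a full factor of $\lam$.

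\subsection{The main theorems}
Let $\Delta=(v_1,\dots,v_n)$ be affinely independent points of $\Z^d$. For a positive integer $\lam$, a \emph{$\lam$-copy} of $\Delta$ is a tuple $(x_1,\dots,x_n)$ of lattice points with $|x_i-x_j|^2=\lam|v_i-v_j|^2$ for all $i,j$. Let $N_\lam$ be the number of $\lam$-copies with $x_1=0$. By theorems of Siegel, Raghavan and Kitaoka (see \cite{Kit}, \cite{Mag}, \cite{CLM}), if $d \geq 2n+1$ then
\beq\label{Nlam}
N_\lam \asymp \lam^{(n-1)(d-n)/2}
\eeq
for all sufficiently large $\lam$. We consider only such $\lam$. Define
\[ \Lambda_\lam(f_1,\dots,f_n) = \frac{1}{N_\lam}\sum_{\lam\text{-copies}} f_1(x_1)\cdots f_n(x_n). \]
We ask for which $1 \leq p_i \leq \infty$ one has, uniformly in $\lam$,
\beq\label{goal}
|\Lambda_\lam(f_1,\dots,f_n)| \leq A\, \lam^{\frac d2 \left(1-\sum_i 1/p_i\right)} \prod_{i=1}^n \|f_i\|_{\ell^{p_i}(\Z^d)}.
\eeq
The indicator function of a cube of side $C\sqrt\lam$ shows that no smaller power of $\lam$ is possible. We say that \eqref{goal} holds \emph{up to $\lam^\ep$} if for each $\ep>0$ it holds with $A=A_\ep\lam^\ep$.

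\begin{thm}\label{thm_tri}
Let $n=3$ and $d \geq 10^5$. Then \eqref{goal} holds up to $\lam^\ep$ if and only if
\begin{enumerate}
\item[(i)] $\sum_i 1/p_i \geq 1$,
\item[(ii)] $d/p_i + 2\sum_{j \neq i} 1/p_j \leq d$ for every $i$.
\end{enumerate}
If \textup{(i)} holds and the inequalities \textup{(ii)} are strict, then \eqref{goal} holds with $A$ independent of $\lam$.
\end{thm}

\begin{thm}\label{thm_simp}
Let $n \geq 3$ and $d \geq 1000n^4$. The conclusions of Theorem \ref{thm_tri} hold for all exponents with $\sum_i 1/p_i \geq n-\frac{1}{30n}$.
\end{thm}

This range contains the point at which all $n$ inequalities in (ii) are equalities. As a result, the case of equal exponents is settled for every simplex.

\begin{cor}\label{cor_equal}
Let $n \geq 3$, $d \geq 1000n^4$ and $p_1=\dots=p_n=p$. Then \eqref{goal} holds up to $\lam^\ep$ if and only if
\[ 1+\frac{2(n-1)}{d} \leq p \leq n. \]
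It holds with $A$ independent of $\lam$ when $1+2(n-1)/d<p \leq n$.
\end{cor}

By duality these are $\ell^{p_2}\times\dots\times\ell^{p_n}\to\ell^{p_1'}$ bounds for the simplex averaging operator. The thresholds for $d$ have not been optimized, and we do not decide whether $\lam^\ep$ is needed on the boundary. For $n \geq 4$ we do not find the whole range of unequal exponents. Some restriction in Theorem \ref{thm_simp} is unavoidable: we show in the appendix that (i) and (ii) do not suffice in general once $n \geq 4$.

\subsection{Outline of the proof}
We reduce to counting simplices with $x_i \in E_i$, where the $E_i$ lie in a cube of side $R \asymp \sqrt\lam$ and $|E_i|=R^{d(1-u_i)}$. The count is compared with the one expected for random sets. To first order in $1/d$, the theorems allow each edge $ij$ to exceed its expected frequency by the factor $R^{2(u_i+u_j)}$. Trivially no edge gains more than $R^2$.

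When $u_i+u_j$ is a little less than $1$, the circle method limits the gain to about $R^{u_i+u_j}$, half of what is allowed. The major arcs are estimated through their kernel, which is a sum of Ramanujan sums, and the remaining arcs through their multiplier. This pairing of estimates is familiar from work of Stein and Wainger \cite{SW} and Pierce \cite{Pie} on discrete fractional integrals. Here it must be carried out on all edges simultaneously, with a different level on each.

The surplus obtained in this way pays for all lower order losses, except in two situations. In the first, all sets but one are fairly dense. The extremal example is of this kind, so nothing may be lost. We fix the vertex in the sparsest set, run the circle method on the spheres about it, and then sum over that vertex with the sharp linear estimate. In the second, all sets have about $R^{d/2}$ points. Two such sets can be almost completely joined, by placing them on spheres in orthogonal subspaces. There is no room for a third, and an incidence argument turns this into a power saving.

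\subsection{Outline of the paper}
Section \ref{sec_prelim} collects facts about lattice points and theta functions. Section \ref{sec_red} reduces the theorems to two propositions about sets. Section \ref{sec_arcs} contains the circle method and Section \ref{sec_inc} the incidence estimates. The two propositions are proved in Sections \ref{sec_main} and \ref{sec_free}. Necessary conditions are derived in Section \ref{sec_nec}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}
We write $e(t)=e^{2\pi i t}$. The integer $R$ may be assumed large, since all estimates are trivial for bounded $R$. A \emph{sphere} is a set $\{x \in \Z^d : |x-z|^2=\mu\}$ with $z \in \Z^d$ and $0 \leq \mu \leq R^2$. We use the classical bound $r_d(\mu) \lesssim R^{d-2}$ for $\mu \lesssim R^2$ and $d \geq 5$. Implied constants may depend on $d$, $\Delta$, the exponents and $\ep$. The value of $\ep$ may change from line to line.

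\subsection{Lattice points on sections of spheres}
\begin{lemma}\label{lem_sections}
Let $S$ be a sphere.
\begin{enumerate}
\item[(a)] If $V \subset \R^d$ is an affine subspace of dimension $k \geq 2$, then $|S \cap V| \lesssim R^{k-2+\ep}$.
\item[(b)] For $x \in \Z^d$, an integer $q \geq 1$ and $\rho \geq 1$, there are $O(\rho^{d-2}R^\ep)$ vectors $y \in \Z^d$ with $|y| \leq \rho$ and $x+qy \in S$.
\end{enumerate}
\end{lemma}
In (a), choose $k$ coordinates that determine a point of $V$ and fix $k-2$ of them. In (b), fix $y_3,\dots,y_d$. Both statements then follow from the known fact that a circle of radius at most $R$ in $\R^d$ contains $O(R^\ep)$ lattice points.

We recall the proof. Suppose that the circle has center $c$ and passes through the lattice points $P$, $P+v$, $P+v'$. Put $w=|v|^2v'-(v\cdot v')v$, which is orthogonal to $v$. We have $2(c-P)\cdot v=|v|^2$ and $2(c-P)\cdot v'=|v'|^2$. Hence for a lattice point $x$ on the circle, $a=2(x-c)\cdot v$ and $b=2(x-c)\cdot w$ are integers. They determine $x$, and $|w|^2a^2+|v|^2b^2=M$ for a fixed positive integer $M \leq R^{O(1)}$. Thus $|w|^2a+b\sqrt{-|v|^2|w|^2}$ is an integer of norm $|w|^2M$ in a fixed imaginary quadratic field. The divisor bound leaves $O(R^\ep)$ possibilities.

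\subsection{The theta function}
Define
\[ \Theta(\theta,\xi)=\sum_{x \in \Z^d} k_\theta(x)e(x\cdot\xi), \qquad k_\theta(x)=e^{-\pi|x|^2/R^2}e(\theta|x|^2). \]
For each $\theta \in \R/\Z$ fix a Dirichlet approximation $\theta=a/q+\beta$, with $(a,q)=1$, $q \leq R$ and $|\beta| \leq 1/(qR)$. Set
\[ H=H(\theta)=q(1+R^2|\beta|) \leq 2R, \qquad L=\frac{R}{2H} \geq \frac14. \]
The set where $H \leq t$ has measure $O(t^2/R^2)$. Therefore
\beq\label{Hint}
\int_{H \geq Q} H^{-\nu}\,d\theta \lesssim R^{-2}Q^{2-\nu} \qquad (Q \geq 1,\ \nu>2).
\eeq
With $z=R^{-2}-2i\beta$, the transformation law for $\Theta$ reads
\[ \Theta(\theta,\xi)=q^{-d}z^{-d/2}\sum_{b \in \Z^d} S(a,b;q)\,e^{-\pi|\xi-b/q|^2/z}, \]
where the Gauss sums satisfy $|S(a,b;q)| \lesssim q^{d/2}$; see \cite[Lemmas 1 and 2]{Pie}. Now $|z| \asymp H/(qR^2)$ and $\Re(1/z) \geq q^2L^2$. It follows that
\beq\label{theta_bd}
|\Theta(\theta,\xi)| \lesssim R^dH^{-d/2}\Phi_\theta(\xi),
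\eeq
where, by Poisson summation,
\beq\label{Phi}
\Phi_\theta(\xi):=\sum_{b \in \Z^d}e^{-\pi L^2|q\xi-b|^2}=L^{-d}\sum_{y \in \Z^d}e^{-\pi|y|^2/L^2}e(qy\cdot\xi).
\eeq

\begin{lemma}\label{lem_theta}
For finitely supported $f,g$,
\[ \Big|\sum_{x,y} f(x)g(y)k_\theta(x-y)\Big| \lesssim R^dH^{-d/2}\|f\|_2\|g\|_2. \]
If each of $f,g$ is supported on a sphere, the right side may be multiplied by $H^2R^{-2+\ep}$.
\end{lemma}
By Plancherel, \eqref{theta_bd} and Cauchy--Schwarz, the left side is at most a constant times
\[ R^dH^{-d/2}\Big(\int\Phi_\theta|\hat f|^2\Big)^{1/2}\Big(\int\Phi_\theta|\hat g|^2\Big)^{1/2}. \]
Since $\Phi_\theta \lesssim 1$, the first claim follows. If $f$ is supported on a sphere, then \eqref{Phi}, Schur's test and Lemma \ref{lem_sections}(b) give
\[ \int\Phi_\theta|\hat f|^2 \leq L^{-d}\sum_{x,y}e^{-\pi|y|^2/L^2}|f(x)||f(x+qy)| \lesssim L^{-2}R^\ep\|f\|_2^2. \]
The same holds for $g$, and this proves the second claim.

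\section{Reduction to estimates for sets}\label{sec_red}

\subsection{Main proposition}
Let $\Ccal$ be a cube of $R^d$ lattice points, and let $0 \leq \mu_{ij} \leq R^2$ be integers. For nonempty sets $E_1,\dots,E_n \subset \Ccal$ put $\del_i=|E_i|/R^d$. Let $T$ be the number of tuples in $E_1\times\dots\times E_n$ with $|x_i-x_j|^2=\mu_{ij}$ for all $i<j$. We normalize this count in two ways:
\[ \Ga=\frac{R^{n(n-1)}\,T}{|E_1|\cdots|E_n|}, \qquad \Pi=\del_1\cdots\del_n\,\Ga. \]

\begin{prop}[Main Proposition]\label{prop_main}
Let $n \geq 3$ and $d \geq 1000n^4$. Suppose that $\al \in [0,1]^n$ satisfies $\sum_i\al_i \geq n-\frac1{30n}$ and
\beq\label{cone}
d\al_i+2\sum_{j \neq i}\al_j \leq d \qquad (1 \leq i \leq n).
\eeq
Then, uniformly in the $\mu_{ij}$,
\beq\label{sets}
\Ga \lesssim R^\ep\prod_i\del_i^{\al_i-1}.
\eeq
Moreover there is $\gamma>0$ such that $R^\ep$ may be omitted when all $\del_i \geq R^{-\gamma}$.
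\end{prop}

For triangles we need one more exponent.

\begin{prop}\label{prop_free}
Let $n=3$, $d \geq 10^5$, $\mu_{12} \asymp R^2$ and $E_3=\Ccal$. Then both conclusions of Proposition \ref{prop_main} hold for $\al=(\frac d{d+2},\frac d{d+2},0)$.
\end{prop}

\subsection{Deduction of the theorems}
Take $\mu_{ij}=\lam|v_i-v_j|^2$ and $R=3\lceil\max_{i,j}\sqrt{\mu_{ij}}\,\rceil$. Call $\al \in [0,1]^n$ \emph{admissible} if $\Pi \lesssim \prod_i\del_i^{\al_i}$ for all $\lam$ and all sets. The admissible points form a convex set, which is closed under decreasing any coordinate. By \eqref{Nlam} it contains the unit coordinate vectors and the origin.

If $\al$ is as in either proposition, then $\kappa\al$ is admissible for each $0<\kappa<1$. To see this, replace $E_i$ by $\Ccal$ whenever $\al_i=0$, which can only increase $\Pi$. If now all $\del_i \geq R^{-\gamma}$, there is no loss to remove. Otherwise $R^\ep\del_i^{(1-\kappa)\al_i} \leq 1$ for some $i$, provided $\ep$ is small.

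For $n=3$ the same is true of every $\al \geq 0$ satisfying \eqref{cone}. Indeed, \eqref{cone} says that $(d-2)\max_i\al_i+2\sum_i\al_i \leq d$. The left side is additive when $\al$ is written as a nonnegative combination of indicator vectors of nested sets $I \subset \{1,2,3\}$. So $\al$ is a convex combination of the origin and the points $\frac{d}{d+2|I|-2}\mathbf 1_I$. The cases $|I|=1,2,3$ are covered by \eqref{Nlam}, Proposition \ref{prop_free} and Proposition \ref{prop_main} respectively.

Next suppose that $(1/(\kappa p_i))_i$ is admissible for some $\kappa<1$. Let $f_i \geq 0$ be supported in $\Ccal$, normalized by $\|f_i\|_{p_i}=R^{d/p_i}$. For finite $p_i$ the set $\{f_i>t\}$ has density at most $\min(1,t^{-p_i})$, whose power $1/(\kappa p_i)$ is integrable in $t$. For $p_i=\infty$ we use $f_i \leq \mathbf 1_\Ccal$. By \eqref{Nlam} we have $\Lambda_\lam(\mathbf 1_{E_1},\dots,\mathbf 1_{E_n}) \asymp R^d\Pi$. Integrating over the level sets therefore gives
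\beq\label{local}
|\Lambda_\lam(f_1,\dots,f_n)| \lesssim R^{d(1-\sum_i1/p_i)}\prod_i\|f_i\|_{p_i}
\eeq
for all functions supported in $\Ccal$.

In the setting of either theorem, this proves \eqref{local} whenever the inequalities (ii) are strict. If (ii) merely holds, we obtain \eqref{local} for the exponents $p_i/\kappa$, for every $\kappa<1$. Since $\|f\|_{p/\kappa} \leq \|f\|_p$, this gives \eqref{local} for the $p_i$ with an extra factor $R^\ep$. For Corollary \ref{cor_equal} we start from the point $\al_i=d/(d+2n-2)$, which satisfies the hypotheses of Proposition \ref{prop_main}, and decrease its coordinates.

Finally, partition $\Z^d$ into cubes of side $R/3$. If $x_1$ lies in one of them, the whole copy lies in the concentric cube of side $R$. Summing \eqref{local} over the cubes by H\"older's inequality and (i) proves \eqref{goal}.

\section{The circle method on the edges of a graph}\label{sec_arcs}

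\subsection{Major and minor arcs}
Fix $0 \leq \mu \leq R^2$, and write $h=|x|^2-\mu$ and
\[ \sigma(x)=R^2\mathbf 1_{\{h=0\}}=e^{-\pi h/R^2}R^2\int_0^1e(h\theta)\,d\theta. \]
Let $0 \leq \phi \leq 1$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $1 \leq Q \leq R/3$ define, on $\R/\Z$,
\[ \Psi_Q(\theta)=\sum_{q \leq Q}\ \sum_{\substack{a \bmod q\\ (a,q)=1}}\phi\Big(\frac{qR^2}{Q}\Big(\theta-\frac aq\Big)\Big). \]
The summands have disjoint supports, and $\Psi_Q(\theta)=1$ when $H(\theta) \leq Q$. The major arc kernel is
\[ M_Q(x)=e^{-\pi h/R^2}R^2\int_0^1\Psi_Q(\theta)e(h\theta)\,d\theta
=e^{-\pi h/R^2}\sum_{q \leq Q}c_q(h)\frac Qq\,\hat\phi\Big(\frac{hQ}{qR^2}\Big), \]
where $c_q$ is the Ramanujan sum. Let $\tau_Q(h)$ be the number of $q \leq Q$ dividing $h$. Since $|c_q(h)| \leq (q,h)$, we have
\beq\label{M_tau}
|M_Q(x)| \lesssim Q^2, \qquad |M_Q(x)| \lesssim Q\log(2Q)\,\tau_Q(h).
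\eeq
For $x \in \Ccal-\Ccal$, the divisor bound for $h \neq 0$ then gives
\beq\label{M_pt}
|M_Q(x)| \lesssim R^\ep Q+Q^2R^{-2}\sigma(x).
\eeq

On the other hand,
\[ \sigma-M_Q=e^{\pi\mu/R^2}R^2\int_0^1(1-\Psi_Q(\theta))e(-\mu\theta)k_\theta\,d\theta. \]
Let $d \geq 9$, let $X,Y$ be independent and uniform on sets $E,F$, and let $|f|,|g| \leq 1$. Lemma \ref{lem_theta} and \eqref{Hint} show that
\beq\label{minor}
\big|\E\, f(X)g(Y)(\sigma-M_Q)(X-Y)\big| \lesssim \frac{Q^{4-d/2}R^d}{(|E||F|)^{1/2}}.
\eeq
If each of $E,F$ lies on a sphere, then $R^d$ may be replaced by $R^{d-2+\ep}$.

\subsection{The counting estimate}
Let $X_i$ be independent and uniform on $E_i \subset \Ccal$. For an edge $e=ij$, write $\sigma_e$ and $M_{e,Q}$ for the kernels above with $\mu=\mu_{ij}$, evaluated at $X_i-X_j$. For a graph $G$ on $\{1,\dots,n\}$ put
\[ \Ga_G=\E\prod_{e \in G}\sigma_e. \]
For the complete graph this is $\Ga$.

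\begin{prop}\label{prop_count}
Let $n \geq 2$, $d>8$ and $7n^2/(d-8) \leq \eta<1/2$. Let $0 \leq u_i \leq 1$ and $u=\max_iu_i$. Suppose that $u_i+u_j \leq 1-2\eta$ for every edge $ij$ of $G$, and that one of the following holds:
\begin{enumerate}
\item[(A)] $|E_i| \geq R^{d-du_i}$ for all $i$;
\item[(B)] each $E_i$ lies on a sphere, and $|E_i| \geq R^{d-2-du_i}$ for all $i$.
\end{enumerate}
Then
\beq\label{count1}
\Ga_G \lesssim R^\ep\prod_{ij \in G}R^{u_i+u_j+\eta u}.
\eeq
In case \textup{(A)}, if $u$ is sufficiently small in terms of $d,n,\eta$, then
\beq\label{count2}
\Ga_G \lesssim \prod_{ij \in G}R^{u_i+u_j+2\eta u}.
\eeq
\end{prop}

We may assume that $G$ has an edge. For $e=ij$ let $Q_e$ be the largest power of $2$ not exceeding $R^{u_i+u_j+\eta u}$. Then $Q_e \leq R^{1-\eta}$, and $Q_e \leq P:=R^{(2+\eta)u}$. Put $m=n(n-1)/2$, and let $B=1$ in case (A) and $B=R^\ep$ in case (B).

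\subsubsection{The terms of high level}
We first show that for every subgraph $G' \subset G$,
\beq\label{approx}
\Ga_{G'}=\E\prod_{e \in G'}M_{e,Q_e}+O\big(B(\log 2P)^m\big).
\eeq
Let $R_0$ be the largest power of $2$ not exceeding $R/3$. Write $\sigma_e=\sum_QK_{e,Q}$, where $Q$ runs over the powers of $2$ up to $2R_0$ and
\[ K_{e,1}=M_{e,1}, \qquad K_{e,Q}=M_{e,Q}-M_{e,Q/2}\ \ (2 \leq Q \leq R_0), \qquad K_{e,2R_0}=\sigma_e-M_{e,R_0}. \]
All these kernels are $O(Q^2)$, and those with $Q \geq 2$ obey the bound \eqref{minor}.

Expanding the product gives one term for each choice of levels $(Q_e')_{e \in G'}$. The terms with $Q_e' \leq Q_e$ for all $e$ add up to the main term in \eqref{approx}. In any other term let $t=\max_eQ'_e/Q_e \geq 2$, attained at $e=ij$. Fix all variables other than $X_i,X_j$. The kernels of the other edges then form a product $f(X_i)g(X_j)$ of size $O((tP)^{2m})$. By \eqref{minor}, the term is
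\[ \lesssim B\,(tP)^{2m}(tQ_e)^{4-d/2}R^{d(u_i+u_j)/2}. \]
The exponent of $t$ is less than $-1$. The exponent of $R$ is
\[ 2m(2+\eta)u+4(u_i+u_j)-\tfrac12\eta u(d-8) \leq \big(5m+8-\tfrac72n^2\big)u \leq 0. \]
There are $O((\log 2tP)^m)$ terms for each dyadic $t$, so \eqref{approx} follows.

\subsubsection{The main term}
Let $W$ be the maximum of $\Ga_{G'}/\prod_{e \in G'}Q_e$ over all $G' \subset G$, the empty graph giving $1$. Insert \eqref{M_pt} into \eqref{approx} and expand. The term in which $\sigma_e$ is selected exactly for $e \in G''$ is
\[ \lesssim R^\ep\,\Ga_{G''}\prod_{e \in G'\setminus G''}Q_e\prod_{e \in G''}Q_e^2R^{-2}. \]
If $G''$ is nonempty, this is $\lesssim R^{\ep-2\eta}W\prod_{e \in G'}Q_e$. Hence $W \lesssim R^\ep(1+R^{-2\eta}W)$. For small $\ep$ and large $R$ we can absorb the last term, which proves \eqref{count1}.

For \eqref{count2} we use moments of the divisor function, a device of Bourgain \cite{Bou}. Fix an integer $s \geq \max(m,4d/\eta)$, and let $u$ be so small that $P^s \leq R^2$. For $Q \leq P$,
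\[ \sum_{|h| \leq dR^2}\tau_Q(h)^s \lesssim \sum_{q_1,\dots,q_s \leq Q}\frac{R^2}{\operatorname{lcm}(q_1,\dots,q_s)} \lesssim R^2(\log 2Q)^{2^s}. \]
Each value of $h$ arises from $O(R^{2d-2})$ pairs of points in $\Ccal$. So \eqref{M_tau} gives
\[ (\E|M_{e,Q_e}|^s)^{1/s} \lesssim R^{2du/s}Q_e(\log 2P)^{O(1)} \lesssim R^{\eta u}Q_e. \]
Now \eqref{count2} follows from \eqref{approx} and H\"older's inequality.

\section{Incidence estimates}\label{sec_inc}

\subsection{A counting lemma}
The next lemma follows the argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Moments of the incidence function are used for the spherical average in \cite{HY}.

\begin{lemma}\label{lem_KST}
Let $V$ be an affine subspace of dimension $k$, let $Y$ be a finite nonempty set of lattice points in $V$, and let $\Xcal$ be a finite set of $l$-tuples of lattice points in $V$. Given $\mu_1,\dots,\mu_l \leq R^2$, say that $(x_1,\dots,x_l)$ is incident to $y$ if $|x_i-y|^2=\mu_i$ for all $i$. Let $1 \leq a \leq k-2$ be an integer. Suppose that for each $y \in Y$, no affine subspace of dimension less than $a$ contains more than $D$ of the tuples incident to $y$. Then the number of incidences is
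\[ \lesssim D|Y|+|\Xcal||Y|\big(R^{k-a-2+\ep}/|Y|\big)^{1/(a+1)}. \]
\end{lemma}
Let $r(y)$ be the number of tuples incident to $y$. The points with $r(y) \leq 2D$ contribute at most $2D|Y|$. For any other $y$, choose $a+1$ incident tuples in succession. As long as the points already chosen span an affine subspace of dimension less than $a$, at least half of the incident tuples are not contained in it. Hence at least $(r(y)/2)^{a+1}$ sequences span a subspace of dimension at least $a$.

Conversely, fix such a sequence. Subtracting the distance equations from one another confines $y$ to an affine subspace of $V$ of dimension $k-a$. Since $y$ also lies on a sphere, Lemma \ref{lem_sections}(a) leaves $O(R^{k-a-2+\ep})$ choices. Thus
\[ \sum_{r(y)>2D}r(y)^{a+1} \lesssim |\Xcal|^{a+1}R^{k-a-2+\ep}, \]
and H\"older's inequality completes the proof.

\subsection{Two sets}
The following is the linear estimate at its critical exponent, for which see Han and Yang \cite{HY}. We include a short proof in large dimensions.

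\begin{prop}\label{prop_pair}
If $n=2$ and $d \geq 2000$, then $\Ga \lesssim R^\ep(\del_1\del_2)^{-2/(d+2)}$.
\end{prop}
Write $|E_1||E_2|=R^{d-2+w}$ and $t=2w/(d+2)$. The claim is that $T/(|E_1||E_2|) \lesssim R^{\ep-t}$. This is trivial for $w \leq 0$. If $w \geq 59$, Proposition \ref{prop_count}(A) applies with $\eta=28/(d-8)$ and $\del_i=R^{-du_i}$. It gives the stronger bound $\Ga \lesssim R^\ep(\del_1\del_2)^{-(1+\eta)/d}$.

Let $0<w<59$, and assume that $|E_1|=R^\xi \leq |E_2|$. If $\xi<t$, we simply use $T \lesssim |E_1|R^{d-2}$, so that $T/(|E_1||E_2|) \lesssim R^{\xi-w} \leq R^{-t}$. Otherwise apply Lemma \ref{lem_KST} with $V=\R^d$, $\Xcal=E_1$, $Y=E_2$ and $a=\lfloor\xi-t\rfloor+3$. By Lemma \ref{lem_sections}(a) we may take $D \lesssim R^{a-3+\ep} \leq R^{\ep-t}|E_1|$. Also
\[ R^{d-a-2}/|E_2|=R^{\xi-a-w} \leq R^{t-2-w}. \]
It remains to check that $t(a+2) \leq w+2$. Since $\xi \leq (d-2+w)/2$, we have
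\[ t(a+2) \leq \frac{w(d+w+8)}{d+2}=w+\frac{w(w+6)}{d+2} \leq w+2, \]
as required.

\subsection{Three sets}
\begin{prop}\label{prop_three}
Let $n=3$ and $d \geq 15$. If $|E_i| \geq R^{2d/5}$ for $i=1,2,3$, then $T \lesssim R^{-1/11}|E_1||E_2||E_3|$.
\end{prop}
Let $a=\lfloor d/3\rfloor$, so that $R^a/|E_i| \leq R^{-d/15}$. Let $\Xcal$ be the set of pairs in $E_1\times E_2$ at squared distance $\mu_{12}$.

First fix an affine subspace $V$ of dimension $2a$. Apply Lemma \ref{lem_KST} to the points of $E_1 \cap V$ and $E_2 \cap V$, with parameter $a$ and $D \lesssim R^a$. The bound in the lemma increases with the sizes of both sets. So the number of pairs of $\Xcal$ contained in $V$ is
\[ \lesssim R^a|E_2|+|E_1||E_2|\,(R^a/|E_2|)^{1/(a+1)} \lesssim R^{-1/6}|E_1||E_2|. \]

Now apply the lemma again, in $\R^d$, to $\Xcal$ and $Y=E_3$ with parameter $2a$. We have just shown that $D \lesssim R^{-1/6}|E_1||E_2|$ is permissible. Since $d-2a-2<d/3$, we obtain
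\[ \frac{T}{|E_1||E_2||E_3|} \lesssim R^{-1/6}+R^{-d/(15(2a+1))} \lesssim R^{-1/11}. \]

\section{Proof of the main proposition}\label{sec_main}
Write $\del_i=R^{-du_i}$, and relabel the vertices so that $1 \geq u_1 \geq \dots \geq u_n \geq 0$. Put $b_i=d(1-\al_i)$. The hypotheses give
\beq\label{b_bd}
d \geq b_i \geq 2\sum_{j \neq i}\al_j \geq 2(n-1)-\frac1{15n},
\eeq
and we must prove that
\beq\label{target}
\Ga \lesssim R^{\ep+\sum_ib_iu_i}.
\eeq
Throughout, $\eta=7n^2/(d-8)$. Note that $n^2\eta \leq 1/140$.

If $u_1$ is sufficiently small, \eqref{count2} bounds $\Ga$ by a constant times $R^{(n-1+n^2\eta)\sum_iu_i}$. By \eqref{b_bd} this proves the last assertion of Proposition \ref{prop_main}. To prove \eqref{target} in general we distinguish two cases.

\subsection{At most one sparse set: $u_2<1/4$}
For $z \in E_1$ and $j \geq 2$ let
\[ E_j(z)=\{x \in E_j : |x-z|^2=\mu_{1j}\}. \]
Here $|E_j| \geq R^{3d/4}$. So the points $z$ with $|E_j(z)|<R^{2d/3}$ for some $j$ contribute at most $R^{n(n-1)-d/12} \leq 1$ to $\Ga$. Sort the remaining $z$ by the dyadic sizes of the sets $E_j(z)$. At the cost of a power of $\log R$, it suffices to bound the contribution $\Ga'$ of a set $E \subset E_1$ on which
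\[ R^{d-2-dw_j} \leq |E_j(z)| \lesssim R^{d-2-dw_j}, \qquad 0 \leq w_j \leq 1/3 \quad (j \geq 2), \]
with $w_j$ independent of $z$. Write $|E|=R^{d-dw_1}$, so that $w_1 \geq u_1$.

Apply Proposition \ref{prop_count}(B) to the sets $E_2(z),\dots,E_n(z)$ and the complete graph on these $n-1$ vertices. With $c=n-2+n^2\eta$, the number of simplices with $x_1=z$ is
\[ \lesssim R^{\ep-(n-1)(n-2)}\prod_{j \geq 2}|E_j(z)|R^{cw_j}. \]
Summing over $z \in E$ gives
\beq\label{apex}
\Ga' \lesssim R^{\ep-d(w_1-u_1)}\prod_{j \geq 2}R^{du_j-(d-c)w_j}.
\eeq

The $w_j$ cannot be too small. Proposition \ref{prop_pair}, applied to $E$ and $E_j$, shows that $R^{du_j-dw_j} \lesssim R^{\ep+\frac{2d}{d+2}(w_1+u_j)}$. Equivalently,
\[ R^{-(d+2)w_j} \lesssim R^{\ep+2w_1-du_j}. \]
By \eqref{b_bd} and $n \geq 3$ we have $\al_j(d+2) \leq d-b_j+2 \leq d-c$. Since $w_j \geq 0$, it follows that
\[ R^{du_j-(d-c)w_j} \leq R^{du_j-\al_j(d+2)w_j} \lesssim R^{\ep+b_ju_j+2\al_jw_1}. \]
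Insert this into \eqref{apex} and use $2\sum_{j \geq 2}\al_j \leq b_1$. The result is
\[ \Ga' \lesssim R^{\ep-d(w_1-u_1)+b_1w_1+\sum_{j \geq 2}b_ju_j}. \]
As $b_1 \leq d$ and $w_1 \geq u_1$, this proves \eqref{target}.

\subsection{At least two sparse sets: $u_2 \geq 1/4$}
Put $y_{ij}=u_i+u_j$. By \eqref{b_bd},
\[ \sum_ib_iu_i \geq 2\sum_{i<j}y_{ij}-\frac1{15}. \]
Since $\frac1{11}-2n^2\eta>\frac1{15}$, it is enough to prove that
\beq\label{target2}
\Ga \lesssim R^{\ep+2\sum_{i<j}y_{ij}-\frac1{11}+2n^2\eta}.
\eeq
Let $G$ consist of the edges with $y_{ij} \leq 1-2\eta$. We bound $\sigma_e$ by $R^2$ on all other edges, and apply Proposition \ref{prop_count}(A) to $G$. This gives
\[ \Ga \lesssim R^{\ep+\sum_{i<j}(2y_{ij}-s_{ij})}, \qquad
s_{ij}=\begin{cases} y_{ij}-\eta & \text{if } ij \in G,\\ 2y_{ij}-2 & \text{otherwise.}\end{cases} \]
Every $s_{ij}$ is at least $-4\eta$. So \eqref{target2} holds if some $s_{ij} \geq 1/11$.

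Suppose that all $s_{ij}<1/11$. Then each $y_{ij}$ either is less than $1/4$ or lies in the interval $J=(1-2\eta,1+\frac1{22})$. For edges that meet vertex $1$ or vertex $2$, only the second alternative is possible. Hence $y_{12},y_{1j},y_{2j} \in J$ for every $j \geq 3$. Solving for $u_1,u_2,u_j$ shows that all $u_i$ lie in $[2/5,3/5]$. In particular every $y_{ij}$ lies in $J$, and
\[ 2\sum_{i<j}y_{ij} \geq n(n-1)-2n^2\eta. \]
Moreover $|E_i| \geq R^{2d/5}$ for all $i$. Applying Proposition \ref{prop_three} to three of the sets and discarding the other edges, we find that $\Ga \lesssim R^{n(n-1)-1/11}$. This proves \eqref{target2}, and completes the proof of Proposition \ref{prop_main}.

\section{Triangles with a free vertex}\label{sec_free}

\subsection{The intersection of two spheres}
The number of ways to complete an edge to a triangle depends on the arithmetic of the edge.

\begin{lemma}\label{lem_two}
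Let $d \geq 9$. Let $v \in \Z^d$ satisfy $|v| \asymp R$, and let $g$ be the greatest common divisor of its coordinates. Two spheres with centers $0$ and $v$ have $O(gR^{d-4})$ points in common.
\end{lemma}
A common point has prescribed values of $|x|^2$ and $x\cdot v$. Detecting both conditions by orthogonality and using \eqref{theta_bd}, we bound the number of such points by a constant times
\[ \int_0^1\!\!\int_0^1|\Theta(\theta,tv)|\,dt\,d\theta \lesssim R^d\int_0^1H^{-d/2}\int_0^1\Phi_\theta(tv)\,dt\,d\theta. \]
The lattice $\Z^d \cap v^\perp$ has covolume $|v|/g$, and its successive minima are at least $1$. By Minkowski's second theorem it has $O(\rho^{d-1}g/|v|+\rho^{d-2})$ points of length at most $\rho$, for $\rho \geq 1$. Thus \eqref{Phi} gives
\[ \int_0^1\Phi_\theta(tv)\,dt=L^{-d}\sum_{y \perp v}e^{-\pi|y|^2/L^2} \lesssim \frac{g}{LR}+\frac1{L^2} \lesssim \frac{gH^2}{R^2}. \]
The lemma now follows from \eqref{Hint}.

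\subsection{Proof of Proposition \ref{prop_free}}
Let $I_g$ be the number of pairs in $E_1\times E_2$ at squared distance $\mu_{12}$ whose difference has greatest common divisor $g$. Put $\Ga^{(g)}=R^2I_g/(|E_1||E_2|)$. This vanishes unless $g^2 \mid \mu_{12}$. By Lemma \ref{lem_two},
\beq\label{gsum}
\Ga \lesssim \sum_gg\,\Ga^{(g)}.
\eeq

Proposition \ref{prop_pair} says that two sets $E,F$ in a cube of side $R$ have
\[ O\big(R^{\omega+\ep}(|E||F|)^{d/(d+2)}\big), \qquad \omega=\frac{2(d-2)}{d+2} \geq 1, \]
pairs at a given distance. Split $E_1$ and $E_2$ into residue classes modulo $g$, rescale each class into a cube of side $\lceil R/g\rceil$, and apply this bound. Since $d/(d+2) \geq 1/2$, we may sum over the classes by H\"older's inequality. We obtain
\[ \Ga^{(g)} \lesssim R^\ep g^{-\omega}(\del_1\del_2)^{-2/(d+2)}. \]
Only $O(R^\ep)$ values of $g$ occur in \eqref{gsum}, so \eqref{sets} follows.

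Now suppose that $\del_1,\del_2 \geq R^{-\gamma}$ with $\gamma$ small. Each point lies in $O((R/g)^{d-2})$ of the pairs counted by $I_g$, whence $\Ga^{(g)} \lesssim g^{2-d}(\del_1\del_2)^{-1/2}$. Therefore the terms of \eqref{gsum} with
\[ g>g_0:=(\del_1\del_2)^{-1/(2(d-4))} \]
contribute $O(1)$. By \eqref{count2} with $n=2$ and $\eta=28/(d-8)$, the remaining terms contribute at most
\[ g_0\sum_g\Ga^{(g)} \lesssim g_0(\del_1\del_2)^{-(1+2\eta)/d} \leq (\del_1\del_2)^{-2/(d+2)}. \]
This proves Proposition \ref{prop_free}, and with it the positive assertions of Theorems \ref{thm_tri} and \ref{thm_simp} and Corollary \ref{cor_equal}.

\section{Appendix: Necessary conditions}\label{sec_nec}
Suppose that \eqref{goal} holds up to $\lam^\ep$.

\subsection{Condition (i)}
Fix $\lam$, and let every $f_i$ be the indicator function of a cube of side $M$. As $M \to \infty$, the left side of \eqref{goal} is asymptotic to $M^d$. The right side is a constant multiple of $M^{d\sum_i1/p_i}$. Hence (i) holds.

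\subsection{Condition (ii)}
Let $f_i=\mathbf 1_{\{0\}}$. For $j \neq i$, let $f_j$ be the indicator function of $\{x : |x|^2=\lam|v_i-v_j|^2\}$. Then $\Lambda_\lam(f_1,\dots,f_n)=1$, while $\|f_j\|_{p_j} \lesssim \lam^{(d-2)/(2p_j)}$. Letting $\lam \to \infty$ gives
\[ d\Big(1-\sum_j\frac1{p_j}\Big)+(d-2)\sum_{j \neq i}\frac1{p_j} \geq 0, \]
which is (ii). For equal exponents, (i) and (ii) are the conditions of Corollary \ref{cor_equal}.

\subsection{A further condition for $n \geq 4$}
Let $\Delta=(0,e_1,\dots,e_{n-1})$ and $\lam=M^2$. Take $f_1=\mathbf 1_{\{0\}}$ and $f_2=\mathbf 1_{\{Me_1\}}$, and take $f_j=1$ and $p_j=\infty$ for $j \geq 3$. The copies counted are the systems of $n-2$ orthogonal vectors of length $M$ in $\Z^{d-1}$. By \eqref{Nlam} their number is comparable to $M^{(n-2)(d-n)}$. Hence $\Lambda_\lam(f_1,\dots,f_n) \asymp M^{n-d}$, and \eqref{goal} requires
\[ \frac d{p_1}+\frac d{p_2} \leq 2d-n. \]
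For $n \geq 4$ this fails at $p_1=p_2=(d+2)/d$, although (i) and (ii) hold there.

\end{document}
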